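\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,booktabs,url}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Xt}{\widetilde{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
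\newtheorem{question}{Question}

\begin{document}
\title[Exceptional hyperelliptic involutions]{Exceptional hyperelliptic involutions on Atkin--Lehner quotients of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We continue the classification of hyperelliptic Atkin--Lehner quotients $X_0(D,N)/W$, in which Assaf and Hashimoto left $784$ curves undecided. We show that their list of hyperelliptic quotients is not the full list, by finding ten more. Three of these are star curves of genus $3$ and squarefree level, which have no counterpart among the classical modular curves. We also bound the genus of a quotient whose hyperelliptic involution is not modular. For squarefree $N$, the bound completes the classification in genus at least $4$ when $2\nmid D$, at least $5$ when $3\nmid D$, and at least $6$ when $5\nmid D$.
\end{abstract}

\maketitle

\section{Introduction}

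\subsection{Background and motivation}
Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D$, and let $\calO\subset B$ be an Eichler order of level $N$ prime to $D$. We write $X_0(D,N)$ for the associated Shimura curve and $W_0(D,N)=\{w_m: m\parallel DN\}$ for its Atkin--Lehner group. The quotient by the whole group is the \emph{star curve} $X_0^*(D,N)$. Let $\calS$ be the set of triples $(D,N,W)$, with $W\le W_0(D,N)$, such that $X_0(D,N)/W$ has genus at least $2$ and is geometrically hyperelliptic.

Ogg \cite{Ogg74,Ogg83} found the members of $\calS$ with $W=1$. Those with $D=1$ were found with the help of $q$-expansions by Hasegawa and Hashimoto \cite{HH}, Hasegawa \cite{Has}, and Furumoto and Hasegawa \cite{FH}. In general, Assaf and Hashimoto \cite{AH} proved that $\calS$ is finite and constructed explicit sets with
\[
\calS_h\subseteq\calS\subseteq\calS_u,\qquad \#\calS_h=3423,\qquad \#\calS_u=4207.
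\]
Of the $784$ undecided curves, $519$ have genus $3$ and the other $265$ have genus between $4$ and $7$.

Call an automorphism of a quotient \emph{modular} if it lifts to the upper half-plane, and \emph{exceptional} otherwise. In genus at least $3$, every proof of hyperellipticity in \cite{AH} starts from a modular involution whose quotient has genus $0$ or $2$. This suggests the following question.

\begin{question}\label{q:main}
Do modular involutions account for all hyperelliptic quotients of genus at least $3$? In particular, is $\calS=\calS_h$?
\end{question}

For $D=1$, the tables of \cite{FH} contain a few curves, such as $X_0(114)/\langle w_2,w_{19}\rangle$, whose hyperellipticity was seen only from an equation. For $D>1$ equations are rarely available. Exceptional automorphisms of $X_0(D,N)$ itself have been excluded in many cases \cite{KR,MPSS}. Ad\v{z}aga, P\u{a}durariu and Saia \cite{APS} recently classified the isogenies between Jacobians of quotients of squarefree level, but hyperellipticity is not an isogeny invariant.

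\subsection{Results}
Our first result answers Question~\ref{q:main} in the negative for $D>1$.

\begin{theorem}\label{thm:ten}
In each row of Table~\ref{tab:curves}, the curves $X$ and $Y$ have genus $3$ and their Jacobians are isogenous over $\Q$. The curve $X$ is hyperelliptic, with exceptional hyperelliptic involution, and $Y$ is not hyperelliptic.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{rllrr}
\toprule
 & $X$ (hyperelliptic) & $Y$ (not hyperelliptic) & $p$ & $m$\\
\midrule
1 & $X_0^*(21,58)$ & $X_0^*(21,29)$ & 2 & 1\\
2 & $X_0^*(39,34)$ & $X_0^*(39,17)$ & 2 & 1\\
3 & $X_0^*(77,10)$ & $X_0^*(77,5)$ & 2 & 1\\
4 & $X_0(141,2)/\langle w_3,w_{94}\rangle$ & $X_0(141,1)/\langle w_3\rangle$ & 2 & 47\\
5 & $X_0(15,46)/\langle w_5,w_{23},w_6\rangle$ & $X_0(15,23)/\langle w_5,w_{23}\rangle$ & 2 & 3\\
6 & $X_0(21,34)/\langle w_3,w_{17},w_{14}\rangle$ & $X_0(21,17)/\langle w_3,w_{17}\rangle$ & 2 & 7\\
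7 & $X_0(57,10)/\langle w_5,w_{19},w_6\rangle$ & $X_0(57,5)/\langle w_5,w_{19}\rangle$ & 2 & 3\\
8 & $X_0(158,3)/\langle w_2,w_{237}\rangle$ & $X_0(158,1)/\langle w_2\rangle$ & 3 & 79\\
9 & $X_0(38,15)/\langle w_{10},w_{38},w_3\rangle$ & $X_0(38,5)/\langle w_{10},w_{38}\rangle$ & 3 & 1\\
10 & $X_0(14,51)/\langle w_{14},w_{34},w_6\rangle$ & $X_0(14,17)/\langle w_{14},w_{34}\rangle$ & 3 & 2\\
\bottomrule
\end{tabular}
\medskip
\caption{Ten pairs of quotients of genus $3$. The curve $X$ is obtained from the correspondence $w_mT_p$ on $Y$.}
\label{tab:curves}
\end{table}

By \cite{HH}, a classical star curve of squarefree level is hyperelliptic only in genus $2$. Rows 1--3 show that this does not extend to Shimura curves. The tests of \cite{AH} decide none of the twenty curves, so both of their bounds improve.

\begin{corollary}\label{cor:count}
We have $\calS_h\subsetneq\calS\subsetneq\calS_u$ and $3433\le\#\calS\le4197$.
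\end{corollary}

Our second result shows that exceptional hyperelliptic involutions are confined to small genus. Its proof involves no enumeration of curves.

\begin{theorem}\label{thm:bound}
Let $D>1$, and let $X=X_0(D,N)/W$ be hyperelliptic of genus $g\ge3$ with exceptional hyperelliptic involution. Let $p$ be a prime.
\begin{enumerate}[(a)]
\item If $p\nmid DN$, then $g\le p+1$. If moreover $p\ge5$, then $g\le p$.
\item If $p\parallel N$, then $g\le\max(3,p)$. Furthermore, the curve
\[
Y=X_0(D,N/p)/\{w_m\in W: p\nmid m\}
\]
has genus at most $1$, unless $g=3$ and $Y$ is a smooth plane quartic.
\end{enumerate}
\end{theorem}

Table~\ref{tab:curves} shows that the bound in (b) is attained for $p=2$ and $p=3$, and that the quartic case occurs.

\begin{corollary}\label{cor:complete}
Let $D>1$, let $N$ be squarefree, and let $X=X_0(D,N)/W$ have genus $g$. Assume one of the following:
\[
2\nmid D\text{ and }g\ge4;\qquad 3\nmid D\text{ and }g\ge5;\qquad 5\nmid D\text{ and }g\ge6.
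\]
Then $X$ is hyperelliptic if and only if $X/\langle w\rangle$ has genus $0$ for some Atkin--Lehner involution $w$. Thus $\calS$ and $\calS_h$ agree in these ranges.
\end{corollary}

We do not determine $\calS$ completely. Section~\ref{sec:limits} describes what remains.

\subsection{Overall strategy}
We regard a Hecke correspondence as a curve on a surface and intersect it with its image under an involution.

A hyperelliptic involution preserves the cohomology class of the correspondence $T_p$, but it preserves the curve $T_p$ only if it is modular. An exceptional one therefore produces two distinct curves in the same class, which are moreover congruent modulo $p$. This bounds the genus. Detecting modular automorphisms by commutation with Hecke operators is an idea of Kenku and Momose \cite{KM}, developed by Dose, Lido and Mercuri \cite{DLM}. We combine it with Ogg's count of points over $\F_{p^2}$ and with the special fiber method of \cite{HH,FH}.

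To construct hyperelliptic curves we reverse the argument. The symmetric square of a plane quartic has an involution given by residual intersection with lines; see \cite{AHS} for its relation to rational points on star curves. A small intersection number forces this involution to preserve the image of a Hecke correspondence, and on that curve it is hyperelliptic.

\subsection{Overview of paper}
Section~\ref{sec:hecke} collects the facts we need about Hecke correspondences. Theorem~\ref{thm:bound} and Corollary~\ref{cor:complete} are proved in Section~\ref{sec:bounds}. Section~\ref{sec:criterion} gives a criterion for hyperellipticity and expresses it in class numbers. In Section~\ref{sec:results} we apply the criterion to prove Theorem~\ref{thm:ten} and Corollary~\ref{cor:count}.

\section{Hecke correspondences}\label{sec:hecke}
From now on $D>1$. Geometric statements about curves over $\Q$ refer to their base change to $\mathbb{C}$.

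\subsection{Notation}\label{sec:notation}
For a correspondence $C$ on a curve $Y$, let $\tr C$ be half of its trace on $H^1(Y,\Q)$. If $C$ and $C'$ are symmetric, of bidegrees $(k,k)$ and $(k',k')$, then the Lefschetz formula on $Y\times Y$ reads
\begin{equation}\label{eq:lef}
C\cdot C'=2kk'-2\tr(CC').
\end{equation}
We write $\Delta$ for the diagonal, $Y^{(2)}$ for the symmetric square, and $K$ for the canonical class of $Y$.

Let $Y=X_0(D,M)/V$, let $p\nmid DM$ be prime, and let $w_m\in W_0(D,M)$. Put
\[
\Xt=X_0(D,Mp)/V,\qquad X^+=X_0(D,Mp)/\langle V,w_{pm}\rangle.
\]
Let $\alpha:\Xt\to Y$ be the forgetful map and $\beta=\alpha\circ w_{pm}$. Then $(\alpha,\beta)$ maps $\Xt$ birationally onto the Hecke correspondence $T=w_mT_p\subset Y\times Y$. This curve is irreducible and symmetric, and the exchange of the factors acts on $\Xt$ as $w_{pm}$. Hence $X^+$ is the normalization of the image $\Tb\subset Y^{(2)}$ of $T$. We write $\phi:X^+\to Y^{(2)}$ for the resulting map, and set
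\[
d=p+1,\qquad t=\tr T,\qquad s=\tr(T\circ T).
\]
The bidegree of $T$ is $(d,d)$, and its eigenvalues on $H^1$ have absolute value at most $2\sqrt p<d$.

Write $Y=\Gamma\backslash\calH$. The group generated by $\Gamma$ and an element of norm $pm$ defining $T$ is dense in $\PSL_2(\R)$. Therefore
\begin{equation}\label{eq:orbits}
\text{no nonempty finite subset of $Y$ is stable under $T$.}
\end{equation}

\subsection{Modular automorphisms}
For $P\in Y$, let $e_Y(P)$ be the order of the stabilizer in $\Gamma\subset\PSL_2(\R)$ of a point above $P$. Since $\calH$ is the universal cover of the orbifold $(Y,e_Y)$, an automorphism of $Y$ is modular exactly when it preserves the function $e_Y$.

\begin{lemma}\label{lem:modular}
Let $u_1,u_2\in\Aut(Y)$, and suppose that $u_1\times u_2$ preserves $T$. Then $u_1$, $u_2$ and the induced automorphism $\tilde u$ of $\Xt$ are modular. If $u_1=u_2$, the induced automorphism of $X^+$ is also modular.
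\end{lemma}

\begin{proof}
Put $\rho_i=(e_Y\circ u_i)/e_Y$ and $\tilde\rho=(e_{\Xt}\circ\tilde u)/e_{\Xt}$. The ramification index of $\alpha$ is $(e_Y\circ\alpha)/e_{\Xt}$, and it is preserved by $\tilde u$ because $\alpha\tilde u=u_1\alpha$. The same holds for $\beta$. Hence $\rho_1\circ\alpha=\tilde\rho=\rho_2\circ\beta$. Since $T$ is symmetric, the finite set $\{\rho_1\ne1\}\cup\{\rho_2\ne1\}$ is stable under $T$. It is empty by \eqref{eq:orbits}, which proves the first assertion.

If $u_1=u_2$, then $\tilde u$ commutes with $w_{pm}$. It thus preserves both $e_{\Xt}$ and the ramification of $\Xt\to X^+$, and these determine $e_{X^+}$.
\end{proof}

\begin{lemma}\label{lem:AL}
If $N$ is squarefree, every modular automorphism of $X_0(D,N)/W$ is induced by an element of $W_0(D,N)$.
\end{lemma}

\begin{proof}
Write the curve as $\Gamma\backslash\calH$. An element of $\PSL_2(\R)$ normalizing $\Gamma$ lies in its commensurator, so it is represented by some $\gamma\in B^\times$ of positive norm. Let $q\nmid D$ be prime. The order $\calO_q$ corresponds to a vertex (if $q\nmid N$) or an edge (if $q\mid N$) of the Bruhat--Tits tree. By strong approximation, the fixed locus of $\calO^1$ on the tree is that vertex or that closed edge. So the fixed locus of $\Gamma$ is the vertex, the edge, or the midpoint of the edge. Since $\gamma$ preserves this locus, it normalizes $\calO_q$. For $q\mid D$ this is automatic, so $\gamma$ normalizes $\calO$.
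\end{proof}

\subsection{The special fiber}
The curve $X_0(D,M)$ has a smooth model over $\Z_p$. The special fiber of $X_0(D,Mp)$ consists of two copies of its reduction, which map to the graph of Frobenius and to the transpose of that graph \cite{Buz}. Passing to the quotient by $V$ gives a smooth model of $Y$, with special fiber $Y_0$. The closure of $T$ then has special fiber
\begin{equation}\label{eq:ES}
T_0=\Pi+\Pi^t,\qquad \Pi=\text{the graph of }F=w_m\circ\Frob_p\text{ on }Y_0.
\end{equation}
In particular, $F$ has trace $t$ on $H^1$. We need the following consequence; see \cite{APS} for a general description of the stable models.

\begin{lemma}\label{lem:stable}
The singularities of $\Tb$ are nodes. If $g(X^+)\ge2$, the geometric stable reduction of $X^+$ at $p$ is obtained from $Y_0$ by gluing $g(X^+)-g(Y)$ disjoint pairs of points $\{P,FP\}$ with $F^2P=P\ne FP$. For a glued pair, $P+FP$ is not the specialization of a singular point of $\Tb$.
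\end{lemma}

\begin{proof}
By \eqref{eq:ES}, the special fiber of the closure of $\Tb$ is the reduced image of the map $P\mapsto P+FP$. Since $dF=0$, this map is unramified. It identifies only the pairs with $F^2P=P\ne FP$, and there the two branches are transverse. So the closure of $\Tb$ is a family of nodal curves. Over the Witt vectors of $\overline{\F}_p$, it has a formal equation $xy=c$ at each node of the special fiber. Such a node is the specialization of a singular point of $\Tb$ exactly when $c=0$. Normalization separates these nodes and leaves the others. The result is a semistable model of $X^+$ with irreducible special fiber, which is therefore stable. Comparing arithmetic genera gives the number of glued pairs.
\end{proof}

\subsection{The symmetric square in genus 3}
Suppose that $g(Y)=3$. If $Y$ is a plane quartic, let $\sigma(\xi)$ be the unique effective divisor in $|K-\xi|$, for $\xi\in Y^{(2)}$. If $Y$ is hyperelliptic, let $\sigma$ be induced by the hyperelliptic involution. In both cases $\sigma$ is an involution of $Y^{(2)}$ lying over the involution $\xi\mapsto K-\xi$ of $\Pic^2(Y)$.

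\begin{lemma}\label{lem:sigma}
If $t=-d$, then $\sigma\Tb$ and $\Tb$ have the same cohomology class. Conversely, if $Y$ is a plane quartic and $\sigma\Tb=\Tb$, then $t=-d$.
\end{lemma}

\begin{proof}
Identify $H^2(Y^{(2)},\Q)$ with the symmetric part $\Q\oplus\bigwedge^2H^1(Y,\Q)$ of $H^2(Y\times Y,\Q)$. The image $\Lambda$ of $H^2(\Pic^2(Y),\Q)$ is a hyperplane on which $\sigma$ acts trivially. The nonzero class $\kappa=2(P\times Y+Y\times P)-\Delta$ pushes forward to zero in $\Pic^2(Y)$, since $\Delta$ pushes forward to four times the class of $Y$. Hence $\Lambda=\kappa^\perp$. By \eqref{eq:lef} we have $T\cdot\kappa=2(d+t)$, so the class of $\Tb$ lies in $\Lambda$ if and only if $t=-d$.

For a quartic and general points $P,Q$, the curves $P+Y$ and $Q+Y$ have intersection number $1$. The curves $\sigma(P+Y)$ and $Q+Y$ meet in two points, given by the other two points of $Y$ on the line $PQ$. So $\sigma$ acts nontrivially on $H^2$, and $\Lambda$ is its whole fixed space.
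\end{proof}

\section{Bounds on the genus}\label{sec:bounds}
In this section $X=X_0(D,N)/W$ is hyperelliptic of genus $g\ge3$, and its hyperelliptic involution $\iota$ is exceptional. Recall that $\iota$ is defined over $\Q$ and acts as $-1$ on the Jacobian.

\subsection{Primes of good reduction}
Let $p\nmid DN$. We use the notation of Section~\ref{sec:notation} with $Y=X$ and $m=1$, and put $T'=(\iota\times\iota)T$. The curves $T$ and $T'$ have the same bidegree and the same action on $H^1$. They are distinct by Lemma~\ref{lem:modular}.

\begin{proposition}\label{prop:good}
We have $g\le p+1$.
\end{proposition}

\begin{proof}
Since $T$ and $T'$ are distinct irreducible curves, $0\le T\cdot T'=2(p+1)^2-2s$. The reduction of $X$ is a double cover of $\P^1$, so
\[
p^2+1-(s-2pg)=\#X(\F_{p^2})\le2(p^2+1).
\]
Together these give $2pg\le2p^2+2p+2$, that is, $g\le p+1+1/p$.
\end{proof}

To exclude equality we compare $T$ and $T'$ as liftings of $\Pi+\Pi^t$. Such liftings were studied by Ihara \cite{Iha}.

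\begin{proposition}\label{prop:good2}
If $p\ge5$, then $g\le p$.
\end{proposition}

\begin{proof}
Suppose that $g=p+1$. The involution $\iota$ extends to the smooth model and commutes with Frobenius. So the closures of $T$ and $T'$ have the same special fiber $T_0$. Let $n\ge1$ be maximal such that they agree modulo $p^n$. Locally they have equations $G$ and $G+p^nH$, and $G\mapsto H$ defines a nonzero section $\delta$ of the normal sheaf of $T_0$. The exchange of the factors preserves both $T$ and $T'$, so it fixes $\delta$. The map $\iota\times\iota$ interchanges them, so it sends $\delta$ to $-\delta$.

As $T_0$ is reduced and $\delta$ is symmetric, $\delta|_\Pi\ne0$. Identify $\Pi$ with $X_{\F_p}$ by the first projection. Its normal bundle is $\Omega^{-p}$, and it meets $\Pi^t$ in the reduced divisor $\Sigma=X(\F_{p^2})$. Thus $\delta|_\Pi$ is a rational section of $\Omega^{-p}$ with divisor at least $-\Sigma$.

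Write $X_{\F_p}$ as $y^2=f(x)$, and let $\omega=dx/y$. Both $\delta|_\Pi$ and $\omega^{-p}$ are anti-invariant under $\iota$, so $\delta|_\Pi=r(x)\,\omega^{-p}$ with $r\in\F_p(x)$. Its divisor is therefore $x^*\mathfrak d$, where $\mathfrak d$ is an $\F_p$-rational divisor on $\P^1$ of degree $-p(g-1)=-p^2$. From $x^*\mathfrak d\ge-\Sigma$ we see that $\mathfrak d+\P^1(\F_{p^2})$ is effective. It has degree $1$, so it is a rational point, and we choose the coordinate $x$ so that this point is $\infty$. Then
\[
r=\frac{c}{x-x^{p^2}},\qquad c\in\F_p^\times.
\]
Moreover $x^*(a)\le\Sigma$ for each $a\in\F_{p^2}$, so the fiber above $a$ consists of two distinct points of $\Sigma$.

Let $P$ be one of these points. The symmetric function $G=(x_2-x_1^p)(x_1-x_2^p)$ is a local equation for $T_0$ at both $(P,FP)$ and $(FP,P)$. The section $\omega^{-p}$ corresponds to the normal vector field $y_2\,\partial/\partial x_2$ along $\Pi$. Hence on $\Pi$ we have
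\[
\delta(G)=r(x_1)\,y_2\,(x_1-x_2^p)=c\,y_2.
\]
Both $(P,FP)$ and $(FP,P)$ lie on $\Pi$, and $\delta(G)$ takes the same value at them by symmetry. So $y(P)^p=y(P)$.

It follows that $f(a)\in\F_p$ for all $a\in\F_{p^2}$, that is, $f(x^p)\equiv f(x)\pmod{x^{p^2}-x}$. Now $\deg f=2p+i$ with $i\in\{3,4\}$, and $i<p$. The congruence says that the set of exponents occurring in $f$ is stable under exchanging the two digits in base $p$. So $x^{ip+2}$ occurs in $f$. This is impossible, since $ip+2>2p+4$.
\end{proof}

\subsection{Primes dividing the level}
Let $p\parallel N$. Put $M=N/p$ and $V=\{w_m\in W:p\nmid m\}$, and let $Y=X_0(D,M)/V$. Then either $X=\Xt$, or $X=X^+$ for a suitable $m$. We will use the Castelnuovo--Severi inequality in the following form:
\begin{equation}\label{eq:CS}
\text{if $\psi:X\to\P^1$ satisfies $\psi\circ\iota\ne\psi$, then $g\le\deg\psi-1$.}
\end{equation}

\begin{proposition}\label{prop:tilde}
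If $X=\Xt$, then $g(Y)=0$ and $g\le p$.
\end{proposition}

\begin{proof}
Suppose that $g(Y)\ge1$. The divisors $\alpha(x)+\alpha(\iota x)$ are linearly equivalent to one another, so they form a pencil of degree $2$ on $Y$. Its involution $u_1$ satisfies $\alpha\iota=u_1\alpha$. Likewise $\beta\iota=u_2\beta$ for some $u_2$. Then $\iota$ is modular by Lemma~\ref{lem:modular}, a contradiction. So $g(Y)=0$. Since $(\alpha,\beta)$ is birational onto its image, one of $\alpha,\beta$ is not invariant under $\iota$, and \eqref{eq:CS} gives $g\le p$.
\end{proof}

For the rest of the section let $X=X^+$. The involution $\iota$ extends to the stable model of Lemma~\ref{lem:stable} and induces an automorphism $\iota_0$ of $Y_0$. It acts as $-1$ on the generalized Jacobian of the special fiber. Hence $\iota_0$ acts as $-1$ on the Jacobian of $Y_0$, and $\iota$ reverses every loop of the dual graph. The latter means that each glued point satisfies $FP=\iota_0P$. The Lefschetz formula now gives
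\begin{equation}\label{eq:nodes}
2\bigl(g-g(Y)\bigr)\le\#\{P\in Y_0(\overline{\F}_p):FP=\iota_0P\}=d+t.
\end{equation}
Since $X/\langle\iota\rangle$ has genus $0$, the class
\[
c=[\phi(x)+\phi(\iota x)]\in\Pic^4(Y)
\]
does not depend on $x$.

\begin{proposition}\label{prop:small}
If $g(Y)=0$, then $g\le(p+1)/2$. If $g(Y)=1$, then $g\le(4p+7)/5$.
\end{proposition}

\begin{proof}
The first assertion is \eqref{eq:nodes} with $t=0$. Let $g(Y)=1$. The map $\alpha-\beta:\Xt\to\Pic^0(Y)$ has degree $T\cdot\Delta=2(d-t)>0$. It descends to a map $\psi:X\to\Pic^0(Y)/\{\pm1\}\simeq\P^1$ of the same degree.

Suppose that $\psi\circ\iota=\psi$. For each $x$ we can then write $\phi(x)=P+Q$ and $\phi(\iota x)=P'+Q'$ with $P'-Q'\sim Q-P$. Thus $P+P'\sim Q+Q'$, and this class is one of the four classes $c'$ with $2c'=c$. One of them occurs for infinitely many $x$. The involution $u(P)=c'-P$ of $Y$ then satisfies $\phi\circ\iota=u\circ\phi$, contrary to Lemma~\ref{lem:modular}.

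So \eqref{eq:CS} gives $g+1\le2(d-t)$, while \eqref{eq:nodes} gives $4(g-1)\le2(d+t)$. Adding these, we get $5g\le4d+3$.
\end{proof}

\begin{proposition}\label{prop:large}
If $g(Y)\ge2$, then $Y$ is a plane quartic, $t=-d$, $g=3$, and $\iota$ is induced by $\sigma$.
\end{proposition}

\begin{proof}
The divisors $\phi(x)+\phi(\iota x)$ move, so $\dim|c|\ge1$. If $|c|$ were a pencil, the map $Y\to\P^1$ it defines would take the same value at $P$ and $Q$ for all $(P,Q)\in T$. Its fibers would then contradict \eqref{eq:orbits}. So $\dim|c|\ge2$.

Suppose that $Y$ is hyperelliptic, with involution $u$, and that $c$ is twice the hyperelliptic class. Then $\phi(\iota x)\sim u\phi(x)$, and these divisors are equal for general $x$. This contradicts Lemma~\ref{lem:modular}. By Clifford's theorem, two cases remain: $Y$ is a plane quartic and $c=K$, or $g(Y)=2$ and $c\ne2K$.

In the first case $\phi\circ\iota=\sigma\circ\phi$. Lemma~\ref{lem:sigma} gives $t=-d$, and then $g=3$ by \eqref{eq:nodes}.

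We show that the second case is impossible. Here $Y^{(2)}\to\Pic^2(Y)$ is the blow-up at $K$. By \eqref{eq:lef}, the intersection number of $\Tb$ with the exceptional curve is $d+t$. So the image of $\Tb$ has multiplicity $d+t$ at $K$. This image is stable under $\xi\mapsto c-\xi$, so it has the same multiplicity at $c-K\ne K$. Thus $\Tb$ has a point $\xi$ of class $c-K$ and multiplicity $d+t$.

By \eqref{eq:nodes} we have $d+t\ge2(g-2)\ge2$. Since $\Tb$ is nodal, it follows that $d+t=2$, that $g=3$, and that $\xi$ is a node. So the equation $FP=\iota_0P$ has exactly two solutions, and they form the glued pair. Now $\iota_0$ is the hyperelliptic involution of $Y_0$, so $c$ specializes to $2K$. Hence $\xi$ specializes to a divisor $P+FP$ of class $K$, and then $FP=\iota_0P$. The node $\xi$ therefore specializes to the glued pair, contrary to Lemma~\ref{lem:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound} and Corollary~\ref{cor:complete}]
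Part (a) is Propositions~\ref{prop:good} and~\ref{prop:good2}. Part (b) follows from Propositions~\ref{prop:tilde}, \ref{prop:small} and~\ref{prop:large}, since $\lfloor(4p+7)/5\rfloor\le\max(3,p)$ for every prime $p$.

In the situation of the corollary, the theorem applied with $p=2$, $3$ or $5$ shows that a hyperelliptic involution must be modular. It is then an Atkin--Lehner involution by Lemma~\ref{lem:AL}. Quotients with an Atkin--Lehner hyperelliptic involution belong to $\calS_h$ by its construction.
\end{proof}

\begin{example}
The curve $X_0(14,51)/\langle w_2,w_{357}\rangle$ has genus $5$. Its three Atkin--Lehner involutions have $0$, $4$ and $4$ fixed points. These numbers are allowed on a hyperelliptic curve, but none of the three quotients has genus $0$. By Corollary~\ref{cor:complete}, the curve is not hyperelliptic.
\end{example}

\section{Hyperelliptic curves on symmetric squares}\label{sec:criterion}
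Proposition~\ref{prop:large} tells us where to look for exceptional involutions. In this section we give a partial converse, in the notation of Section~\ref{sec:notation}.

\subsection{A criterion for hyperellipticity}
Let $g(Y)=3$. If $w$ is an Atkin--Lehner involution of $Y$ such that $E=Y/\langle w\rangle$ has genus $1$, we attach two integers to it. The first is the eigenvalue $a$ of $T$ on $H^1(E)$. The second is $\varepsilon=2$ if the four fixed points of $w$ can be labeled so that $(R_1,R_2)$ and $(R_3,R_4)$ lie on $T$, and $\varepsilon=0$ otherwise.

\begin{proposition}\label{prop:criterion}
Assume that $g(Y)=g(X^+)=3$ and $t=-d$. Assume also that
\begin{enumerate}[(i)]
\item $d^2-s<0$, or
\item $Y$ has an involution $w$ as above, and $d^2-s<2(d+a)+\varepsilon$.
\end{enumerate}
Then $X^+$ is hyperelliptic, and its Jacobian is isogenous over $\Q$ to that of $Y$. If $Y$ is hyperelliptic, then its hyperelliptic involution is modular.
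\end{proposition}

\begin{proof}
We first show that $\sigma\Tb=\Tb$. Suppose not. By Lemma~\ref{lem:sigma} and \eqref{eq:lef}, the finite scheme $\Tb\cap\sigma\Tb$ has length
\[
\Tb\cdot\sigma\Tb=\Tb\cdot\Tb=\tfrac12\,T\cdot T=d^2-s.
\]
This is impossible in case (i).

Consider case (ii). If $Y$ is hyperelliptic, the graph of its hyperelliptic involution has intersection number $2(d+t)=0$ with $T$, so $\Tb$ and $\sigma\Tb$ are disjoint from the hyperelliptic pencil. In every case, then, both curves lie in the open subset of $Y^{(2)}$ that embeds in $\Pic^2(Y)$.

Let $\pi:Y\to E$ be the quotient map. The Hurwitz formula for a double cover gives $K=\pi^*L$ for some $L\in\Pic^2(E)$. Put $\tau=\sigma w$. Since $w$ preserves $\Tb$, we have $\tau\Tb=\sigma\Tb$. On $\Pic^2(Y)$,
\[
\tau(\xi)=K-w\xi=\xi+\pi^*(L-\pi_*\xi).
\]
So $\tau$ is the identity on the scheme-theoretic fiber $\{\pi_*\xi=L\}$. Let $\Phi$ be the divisor which this fiber cuts out on $Y^{(2)}$. Then $\Tb\cap\Phi$ is a subscheme of $\Tb\cap\sigma\Tb$. The pullback of $\Phi$ to $Y\times Y$ has bidegree $(2,2)$ and acts on $H^1$ as $-(1+w)$. By \eqref{eq:lef}, $\Tb\cdot\Phi=2(d+a)$.

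If $\varepsilon=2$, the points $R_1+R_2$ and $R_3+R_4$ of $\Tb$ are exchanged by $\tau$, because $K\sim R_1+R_2+R_3+R_4$. They are thus two points of $\Tb\cap\sigma\Tb$ outside $\Phi$. For either value of $\varepsilon$ we obtain $d^2-s\ge2(d+a)+\varepsilon$, contrary to (ii).

So $\sigma$ preserves $\Tb$ and induces an automorphism of $X^+$. A holomorphic differential $\omega$ on $Y$ defines one on $\Pic^2(Y)$, and hence one on $X^+$, on which $\sigma$ acts as $-1$. Its pullback to $\Xt$ is $\alpha^*\omega+\beta^*\omega$. Applying $\alpha_*$ gives $(d+T)\omega$, which is nonzero if $\omega\ne0$. Since the genera are equal, every holomorphic differential on $X^+$ arises in this way. Therefore $\phi$ induces an isogeny of Jacobians, and $X^+/\langle\sigma\rangle$ has genus $0$. The last assertion follows from Lemma~\ref{lem:modular}.
\end{proof}

\subsection{Fixed points of Hecke correspondences}
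Let $M$ be squarefree. We recall the formulas of Eichler and Ogg \cite{Ogg83} that make the criterion explicit. The number of points of $X_0(D,M)$ with CM by an imaginary quadratic order $R$ is
\[
\nu(R)=h(R)\prod_{q\mid D}\Bigl(1-\Bigl\{\frac Rq\Bigr\}\Bigr)\prod_{q\mid M}\Bigl(1+\Bigl\{\frac Rq\Bigr\}\Bigr).
\]
Here $\{\frac Rq\}$ is $1$ if $q$ divides the conductor of $R$, and is the Kronecker symbol of the field otherwise. The genus of $X_0(D,M)$ is
\[
g_0=1+\frac1{12}\prod_{q\mid D}(q-1)\prod_{q\mid M}(q+1)-\frac{\nu(\Z[i])}4-\frac{\nu(\Z[\zeta_3])}3.
\]
For $k>1$, the number of fixed points of $w_k$ is the sum of $\nu(R)$ over the orders containing $\sqrt{-k}$, together with $\Z[i]$ when $k=2$. If $f_V$ is the sum of these numbers over the nontrivial elements of $V$, then
\begin{equation}\label{eq:genus}
g\bigl(X_0(D,M)/V\bigr)=1+\frac{g_0-1-f_V/2}{\#V}.
\end{equation}

Let $C_p=T_p$ and $C_{p^2}=T_p\circ T_p-d\Delta$ be the cyclic Hecke correspondences. The next lemma is a form of Eichler's trace formula.

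\begin{lemma}\label{lem:trace}
For $n\in\{p,p^2\}$ and $v\in W_0(D,M)$, we have on $Y\times Y$
\[
vC_n\cdot\Delta=\frac1{\#V}\sum_{w_k\in vV}\sum_R\nu(R)\cdot\#\bigl(\{\xi\in R\setminus pR:\ \Nm\xi=nk,\ k\mid\Tr\xi\}/R^\times\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lef}, the left side is the average over $w_k\in vV$ of the numbers $w_kC_n\cdot\Delta$ on $X_0(D,M)$. The correspondence $w_kC_n$ is defined by the elements of $\calO\setminus p\calO$ of norm $nk$ and trace divisible by $k$. Its branches through a point $(P,P)$ correspond to the elements $\xi$ of this kind that fix a chosen lift of $P$ to $\calH$, modulo the stabilizer of that lift. If there is such an element, then $P$ has CM by an order $R$ containing it, and the stabilizer is $R^\times$. The branch has slope $(\bar\xi/\xi)^{e}$, where $e=\#R^\times/2$. This is not $1$, because $\xi\notin\Q^\times R^\times$. So every branch is transverse to $\Delta$.
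\end{proof}

Only orders containing an order of discriminant $j^2k^2-4nk<0$, with $j\in\Z$, contribute to the sum. With $g(Y)=3$, put
\[
A=T\cdot\Delta,\qquad A'=wT\cdot\Delta,\qquad A''=C_{p^2}\cdot\Delta.
\]
By \eqref{eq:lef} we have $A=2(d-t)$, $A'=2(d+t)-4a$ and $A''=2(d^2-s)+4d$. Apart from the genera, the hypotheses of Proposition~\ref{prop:criterion} therefore become
\begin{equation}\label{eq:test}
A=4d,\qquad\text{and}\qquad\text{(i) }A''<4d\quad\text{or}\quad\text{(ii) }A'+A''<8d+2\varepsilon.
\end{equation}

\begin{example}\label{ex:star}
Let $Y=X_0^*(21,29)$, $p=2$ and $m=1$. The curve $X_0(21,29)$ has genus $29$. Only $w_7$ and $w_{609}$ have fixed points, namely $8$ and $16$, so $g(Y)=3$. The curve $X_0(21,58)$ has genus $89$. The involutions $w_k$ with $k=2,7,42,58,406,609,1218$ have $8,16,8,8,32,16,24$ fixed points, and the others have none. So $g(X^+)=3$.

In Lemma~\ref{lem:trace}, the discriminants $-4,-7,-168,-232,-1624,-4872$ contribute $1,2,1,1,4,3$ to $A$. For instance, $\nu=4$ for the discriminant $-7$, and there are two classes of elements $\xi$ for each of $k=1$ and $k=7$, giving $4\cdot4/8=2$. The discriminants $-7,-16,-112,-9744$ contribute $2,1,1,4$ to $A''$. Hence $A=12=4d$ and $A''=8<4d$. So $X_0^*(21,58)$ is hyperelliptic.
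\end{example}

\section{Results}\label{sec:results}

\subsection{The ten pairs}
Table~\ref{tab:genus} contains the input to \eqref{eq:genus} for the curves of Table~\ref{tab:curves}. Table~\ref{tab:traces} lists all the nonzero terms in Lemma~\ref{lem:trace}. The class numbers were found by hand and can be checked by listing reduced binary quadratic forms.

\begin{table}[ht]
\centering\small
\begin{tabular}{lrrrrrrrrrr}
\toprule
Row & 1&2&3&4&5&6&7&8&9&10\\
\midrule
Genus of $X_0(D,M)$ & 29&37&29&7&17&17&17&7&9&9\\
$f_V$ & 24&40&24&4&16&16&16&4&0&0\\
$f_{W_0(D,M)}$ & 24&40&24&12&32&32&32&12&16&16\\
Genus of $X_0(D,Mp)$ & 89&109&89&23&49&53&53&27&37&37\\
$f_W$ & 112&152&112&28&64&72&72&36&40&40\\
\bottomrule
\end{tabular}
\medskip
\caption{Genera and fixed points, where $Y=X_0(D,M)/V$ and $X=X_0(D,Mp)/W$.}
\label{tab:genus}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{rlll}
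\toprule
Row & $A$ & $A'$ & $A''$\\
\midrule
1 & $4_1,7_2,168_1,232_1,1624_4,4872_3$ & & $7_2,16_1,112_1,9744_4$\\
2 & $15_2,136_2,408_1,1768_2,5304_5$ & & $15_2,208_2,10608_4$\\
3 & $4_1,15_2,56_2,280_1,616_2,3080_4$ & & $15_2,16_1,176_3,6160_2$\\
4 & $376_8,1128_4$ & $4_2,7_4,24_2$ & $7_4,12_4,16_2,48_2$\\
5 & $15_2,120_2,552_4,2760_4$ & $7_4,15_2,40_2$ & $7_4,15_2,1840_6$\\
6 & $168_2,952_4,2856_6$ & $4_2,15_4,408_2$ & $15_4,16_2,816_6$\\
7 & $24_2,120_2,456_4,2280_4$ & $4_2,760_2$ & $16_2,55_8,304_6$\\
8 & $948_6,1896_{10}$ & $8_4,11_4,20_4$ & $8_4,11_4,20_4,36_6,72_2$\\
9 & $11_4,20_2,120_2,456_4,1140_4$ & & $11_4,20_2,35_4,36_2$\\
10 & $8_2,35_4,51_2,84_2,2856_6$ & $8_2,168_2,408_2,1428_2$ & $8_2,35_4,36_2,308_8$\\
\bottomrule
\end{tabular}
\medskip
\caption{Intersections with the diagonal. An entry $b_c$ means that the order of discriminant $-b$ contributes $c$. We omit $A'$ where it is not used.}
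\label{tab:traces}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
In each row $X=X^+$ for the given $Y$, $p$ and $m$. By Table~\ref{tab:genus} and \eqref{eq:genus}, we have $g(X)=g(Y)=3$. In rows 1--3 neither curve has a nontrivial Atkin--Lehner involution. In rows 4--10 each has exactly one, denoted $w$, and $Y/\langle w\rangle=X_0^*(D,M)$ has genus $1$.

We verify \eqref{eq:test} using Table~\ref{tab:traces}. In every row $A=4d$. Condition (i) holds in rows 1--3, where $A''=8<12$, and in row 9, where $A''=12<16$. Condition (ii) holds in rows 4--7, where $A'+A''=20<24$, and in row 10, where $A'+A''=24<32$.

In row 8 we have $A'+A''=32=8d$, so we must show that $\varepsilon=2$. The fixed points of $w$ are the images of the eight points of $X_0(158,1)$ with CM by $\Z[\sqrt{-158}]$. These eight points form a torsor under the class group, which is cyclic by genus theory. Both $w_2$ and $w_{79}$ act through its element of order $2$. A prime $\mathfrak p$ above $3$ generates the group, because $(\frac3{79})=-1$. Fix one of the points $P$, and let $R_i\in Y$ be the image of $\mathfrak p^iP$ for $1\le i\le4$. Since $T_3$ contains every pair $(\mathfrak p^iP,\mathfrak p^{i+1}P)$, both $(R_1,R_2)$ and $(R_3,R_4)$ lie on $T=w_{79}T_3$. So $\varepsilon=2$.

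By Proposition~\ref{prop:criterion}, each $X$ is hyperelliptic and its Jacobian is isogenous to that of $Y$. In rows 4--10 the isogeny commutes with $w$, so $X/\langle w\rangle$ also has genus $1$. By Lemma~\ref{lem:AL}, neither $X$ nor $Y$ has a modular involution with quotient of genus $0$. Hence the hyperelliptic involution of $X$ is exceptional. By the last assertion of Proposition~\ref{prop:criterion}, $Y$ is not hyperelliptic.
\end{proof}

\subsection{Comparison with the earlier tests}
We locate the twenty curves using the description of $\calS_h$ and $\calS_u$ given in the text of \cite{AH}.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
A curve of genus at least $3$ is placed in $\calS_h$ if it has a modular hyperelliptic involution, or if it has genus $3$ and a modular involution with quotient of genus $2$. The set is then closed under Atkin--Lehner quotients and under certain isomorphisms that lift to $\calH$. In genus at least $3$, these operations produce only curves of the same two kinds. By the proof above, none of our curves $X$ is of either kind. So they give ten elements of $\calS\setminus\calS_h$.

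It remains to see that no test of \cite{AH} excludes a curve $Y$.
\begin{itemize}
\item At a prime not dividing $DMp$, the curve $Y$ has the same Weil polynomial as the hyperelliptic curve $X$. At $p$, its reduction is hyperelliptic by Lemma~\ref{lem:stable}. So point counts and Weil polynomials do not exclude $Y$. Its level is also small enough to pass the supersingular count at the primes dividing $DM$.
\item The involution $w$, when present, has four fixed points, as Ogg's test permits. The refined test requires them to be distributed as $1+3$ among the elements of $wV$. In rows 4--10 the distributions are $4$, $2+2$, $2+2$, $4$, $4$, $1+1+1+1$ and $2+2$.
\item The proper Atkin--Lehner quotients of $Y$ have genus $1$. When $M>1$ it is prime, and $X_0(D,1)/(V\cap W_0(D,1))$ has genus at most $1$. So neither upward closure nor the special fiber test applies.
\item The remaining tests require a level divisible by $2$ or by $9$, whereas $M$ is odd and squarefree.
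\end{itemize}
Thus the curves $Y$ give ten elements of $\calS_u\setminus\calS$.
\end{proof}

It was suggested in \cite{AH} that some undecided curves might share an isogeny class with a hyperelliptic curve, and so escape every test based on point counts. The curves $Y$ confirm this.

\subsection{Current limitations}\label{sec:limits}
We have not run Theorem~\ref{thm:bound} against the data file accompanying \cite{AH}. The upper bound $4197$ therefore takes no account of the curves removed by that theorem. Nor do we claim that Table~\ref{tab:curves} contains all of $\calS\setminus\calS_h$.

The method gives no information at primes dividing $D$, where there is no correspondence $T_p$, and we have not treated primes whose square divides $N$. For squarefree $N$ and $D>1$, combining Corollary~\ref{cor:complete} with \cite{AH} leaves only the following cases undecided: genus $3$; genus $4$ with $2\mid D$; genus $5$ with $6\mid D$; and genus $6$ or $7$ with $30\mid D$. A positive answer to the next question would dispose of all but the first.

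\begin{question}
Is the hyperelliptic involution of every hyperelliptic quotient $X_0(D,N)/W$ of genus at least $4$ modular?
\end{question}

\end{document}
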